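\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spe}{sp}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pD}{{}^{\mathfrak{p}}\!D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{$K$-regularity, $\QQ$-factoriality and the Topology of Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, $K_2$-regularity forces smoothness for several special classes of affine varieties, and normality for all of them. We prove, in every dimension, that a $K_2$-regular affine variety has no non-trivial small modification, and that it is $\QQ$-factorial if it is either Cohen--Macaulay or $K_3$-regular. This follows from a connectivity theorem for the links of arbitrary $K_n$-regular varieties.
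\end{abstract}

\maketitle

\section{Introduction}

The algebraic $K$-theory of a regular scheme is homotopy invariant, and one would like to know how much homotopy invariance a singular scheme can retain. An affine scheme $X$ is called $K_n$-regular if $K_m(X)\to K_m(X\times\mathbb{A}^1)$ is bijective for every $m\leq n$. Vorst \cite{Vorst} conjectured that a $K_{d+1}$-regular affine variety of dimension $d$ is regular. This is now a theorem in characteristic zero \cite{CHW} and over perfect fields \cite{KST}.

Recent results in characteristic zero suggest that the dimension may play no role at all. Already $K_2$-regularity implies smoothness for local complete intersections, by Shen \cite{Shen}, and for toric varieties, by Haesemeyer and Henderson-Walshe \cite{HHW}. For finite quotient singularities $K_1$-regularity is enough, by Satriano and Shen \cite{SS}. These proofs use, respectively, the minimal exponent, the combinatorics of cones, and the classification of fixed-point free representations, none of which is available for a general variety. In general, Haesemeyer and Weibel \cite{HW} proved that $K_2$-regularity implies normality.

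Regular local rings are not only normal but factorial. We show that, up to torsion, this too follows from $K$-regularity in a fixed low degree. By a \emph{small modification} we mean a projective birational morphism from a normal variety whose exceptional locus has codimension at least two.

\begin{theorem}\label{thm:divisors-intro}
Let $X$ be a $K_2$-regular affine variety over a field of characteristic zero.
\begin{enumerate}
\item Every small modification of $X$ is an isomorphism. In particular, if $X$ has a small projective resolution, then $X$ is smooth.
\item If $X$ satisfies Serre's condition $S_3$, or if $X$ is $K_3$-regular, then $X$ is $\QQ$-factorial.
\end{enumerate}
\end{theorem}

Normal toric varieties are Cohen--Macaulay, and they are $\QQ$-factorial exactly when they are simplicial. So the theorem on non-simplicial cones in \cite[Theorem 1.2]{HHW} is the toric case of Theorem \ref{thm:divisors-intro}. One cannot replace $K_2$ by $K_1$: the threefold $xy=zw$ is $K_1$-regular by \cite[Theorem A]{Shen}, and it has a small resolution.

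Theorem \ref{thm:divisors-intro} comes from the degrees $i=1,2$ of a result about the topology of singularities, isolated or not.

\begin{theorem}\label{thm:links-intro}
Let $X$ be a $K_n$-regular complex affine variety of dimension $d$, with $n\geq 2$. Let $L$ be the link of a closed point of $X$, and let $0<i<d$.
\begin{enumerate}
\item If $i\leq n$, the mixed Hodge structure $H^i(L,\QQ)$ is pure of weight zero.
\item If $i\leq n-2$, then $H^i(L,\QQ)=0$.
\item If $i\leq n$ and $X$ has rational singularities, then $H^i(L,\QQ)=0$.
\end{enumerate}
\end{theorem}

For example, no cone over a connected projective manifold with $b_1>0$ or $b_2>1$ is $K_2$-regular. The two theorems are rational analogues of the theorems of Grothendieck \cite[Exp.\,XI]{SGA2} and Hamm \cite{Hamm} on complete intersections, with a hypothesis on $K$-theory in place of a hypothesis on equations. We do not settle whether every $K_2$-regular affine variety is smooth.

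Both theorems are proved under a weaker hypothesis on differential forms, which also covers normal varieties with strict $n$-Du Bois singularities. Thus we recover, for instance, the observation in \cite[Theorem A]{KPR} that singular generic determinantal varieties are not strictly $2$-Du Bois. Other connections between $\QQ$-factoriality and the Du Bois complex are developed by Park and Popa in \cite{PP}.

The starting point is an idea used in \cite{HHW} and \cite{SS}: a $cdh$-form of very low degree cannot be a K\"ahler form. We have no grading, so we produce such forms from topology and measure them on the blow-up of the point. There are three ingredients. First, the description of the $NK$-groups in \cite{CHWW}, combined with a pole order complex in the style of Griffiths and Deligne, represents a class in $F^1H^i(L)$ by $\eta/l^i$, with $\eta$ a K\"ahler form and $l$ a linear function. Second, only the constant term of $\eta$ survives in Steenbrink's model \cite{Steenbrink} for the nearby cycles on the blow-up, and a constant form is exact. Third, by Verdier specialization \cite{Verdier} and the weak Lefschetz theorem, these nearby cycles detect the class.

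Section \ref{sec:preliminary} translates $K$-regularity into statements about logarithmic forms and records the results we quote. Section \ref{sec:structural} contains the lemmas behind the three steps above. We combine them in section \ref{sec:links} to prove Theorem \ref{thm:links-intro} (Theorem \ref{thm:links}), by induction on the dimension. In section \ref{sec:divisors} we deduce Theorem \ref{thm:divisors-intro} (Theorem \ref{thm:divisors}).

The letter $k$ always denotes a field of characteristic zero. A variety is a reduced, separated, equidimensional scheme of finite type over $k$. Differentials are taken relative to $k$ unless another field is shown.

\section{Preliminaries and Notation}\label{sec:preliminary}

Let $X$ be an affine variety and $F\subseteq k$ a subfield. We write $C^p(X/F)$ for the cone of the natural map from the $p$-th derived exterior power of the cotangent complex of $X/F$ to $R\Gamma_{\cdh}(X,\Omega^p_{/F})$. Its cohomology groups in degrees $-1$ and $0$ are the kernel and cokernel of $\Omega^p_{X/F}\to H^0_{\cdh}(X,\Omega^p_{/F})$. In degree $j>0$ its cohomology is $H^j_{\cdh}(X,\Omega^p_{/F})$. We use the computation of $NK$-groups in \cite{CHWW} in the form given in \cite[Section 2]{Shen}.

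\begin{theorem}\label{thm:NK}
An affine variety $X$ is $K_n$-regular if, and only if, $H^jC^p(X/\QQ)=0$ whenever $p-j\leq n$.
\end{theorem}

\begin{definition}
Let $n\geq 2$. An affine variety $X$ satisfies $(D_n)$ if it is normal and
\begin{enumerate}
\item[(a)] $H^j_{\cdh}(X,\Omega^p)=0$ for $j>0$ and $p\leq n$;
\item[(b)] $\Omega^p_X\to H^0_{\cdh}(X,\Omega^p)$ is surjective for $p\leq n$ and injective for $p<n$.
\end{enumerate}
\end{definition}

For normal varieties, this lies between the strict $n$-Du Bois and strict $(n-1)$-Du Bois conditions. By \cite[Theorem 2.6]{HW}, it therefore implies that the singular locus has codimension at least $n$. The next lemma is a variant of \cite[Proposition 4.8]{CHW}.

\begin{lemma}\label{lemma: fields}
Condition $(D_n)$ is unchanged if differentials are taken relative to $\QQ$. It is preserved and reflected by extensions of $k$, and it passes to affine open subsets and to the generic fibre of a morphism $X\to\mathbb{A}^s$. Every $K_n$-regular affine variety satisfies $(D_n)$.
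\end{lemma}
\begin{proof}
Let $\Sigma$ consist of the pairs $(p,j)$ with $p\leq n$ and $j\geq 0$, or with $p<n$ and $j=-1$. Conditions (a) and (b) say that $H^jC^p(X/k)=0$ for $(p,j)\in\Sigma$. The complex $C^p(X/\QQ)$ has a finite filtration with quotients $\Omega^a_{k/\QQ}\otimes_k C^{p-a}(X/k)$, for $0\leq a\leq p$ (see \cite[Section 4]{CHW}). If $(p,j)\in\Sigma$ and $p'<p$, then $(p',j)$ and $(p',j+1)$ lie in $\Sigma$. So once the vanishing over $k$ is known for all $p'<p$, we have $H^jC^p(X/\QQ)\cong H^jC^p(X/k)$. The first assertion follows by induction on $p$.

The second assertion holds because $C^p(X/k)$ commutes with extensions of $k$ and $C^p(X/\QQ)$ commutes with localization, while normality is insensitive to field extensions in characteristic zero. The third follows from Theorem \ref{thm:NK} and the normality of $K_2$-regular varieties \cite[Theorem 0.1]{HW}.
\end{proof}

We now fix notation for a closed point $x$ of a normal complex affine variety $X$ of dimension $d\geq 1$. Let $\fm$ be the ideal of $x$, and choose $z_1,\dots,z_N\in\fm$ giving a basis of $\fm/\fm^2$. These functions identify an analytic neighbourhood $B$ of $x$ with a closed subspace of a small open ball in $\CC^N$. The embedding is minimal, so every function in the ideal of $B$ vanishes to order at least two at the origin. The space $U=B\setminus\{x\}$ is homotopy equivalent to the link $L$. It is connected, since $X$ is normal.

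Let $Y\to X$ be the blow-up of $x$. By the construction in \cite[6.2]{Deligne} and resolution of singularities, there is a proper hypercover $X'_\bullet\to X$ with smooth terms such that, on each connected component, the preimage of $x$ is either everything or a simple normal crossing divisor (possibly empty). We take $X'_0$ to be a resolution of $X$ dominating $Y$. The components of the second kind form a simplicial subscheme $\pi:X_\bullet\to X$, and we put $E_\bullet=\pi^{-1}(x)_{\mathrm{red}}$. Then $\pi$ is a proper hypercover over $X\setminus\{x\}$ and factors through $Y$. By choosing $X'_0$ suitably, we can also make it factor through any given modification of $X$ that is an isomorphism away from $x$.

We write $B_\bullet=\pi^{-1}(B)$. Cohomological descent gives
\[
H^i(L,\CC)=\HH^i\bigl(B_\bullet,\Omega^\bullet(\log E)\bigr).
\]
A \emph{form} on a simplicial manifold means a family of forms compatible with all the structure maps.

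\begin{lemma}\label{lemma: log forms}
Suppose that $X$ satisfies $(D_n)$.
\begin{enumerate}
\item $H^j(B_\bullet,\Omega^p(\log E)(-E))=0$ for $j>0$ and $p\leq n$.
\item The pullback $H^0(B,\Omega^p_B)\to H^0(B_\bullet,\Omega^p(\log E)(-E))$ is surjective for $1\leq p\leq n$ and injective for $1\leq p<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a simple normal crossing divisor $E$ in a smooth variety $Z$, the sheaf $\Omega^p_Z(\log E)(-E)$ computes the fibre of $R\Gamma_{\cdh}(Z,\Omega^p)\to R\Gamma_{\cdh}(E,\Omega^p)$. Moreover, $R\Gamma_{\cdh}(-,\Omega^p)$ satisfies descent for proper hypercovers (see \cite{DuBois}, \cite{HJ}). Apply this to $X'_\bullet\to X$ and to its fibre over $x$. The components lying over $x$ cancel, so $R\Gamma(X_\bullet,\Omega^p(\log E)(-E))$ is the fibre of
\[
R\Gamma_{\cdh}(X,\Omega^p)\to R\Gamma_{\cdh}(x,\Omega^p).
\]
Its $j$-th cohomology is therefore $H^j_{\cdh}(X,\Omega^p)$ unless $p=j=0$. The lemma now follows from (a) and (b), by GAGA for the proper maps $X_m\to X$ and Cartan's Theorem B on the Stein space $B$.
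\end{proof}

We recall the part of the Hodge theory of links that we need.

\begin{theorem}[\cite{Deligne}, \cite{Navarro}; see also \cite{DS}]\label{thm:MHS}
The group $H^i(L,\QQ)$ carries a mixed Hodge structure with Hodge types $(a,b)$, $a,b\geq 0$. Its Hodge filtration is induced by the stupid filtration on $\Omega^\bullet(\log E)\otimes\cO_{E}$. The map
\[
H^i(E_\bullet,\QQ)=\varinjlim_B H^i(B_\bullet,\QQ)\to H^i(L,\QQ)
\]
is a morphism of mixed Hodge structures, and the natural maps to $H^i(E_\bullet,\cO_E)$ identify this group with $\Gr_F^0$ of both sides.
\end{theorem}

By Hodge symmetry, $H^i(L,\QQ)$ has weight zero exactly when $F^1H^i(L,\CC)=0$.

\begin{lemma}\label{lemma: F1}
If $X$ satisfies $(D_n)$ and $i\geq 1$, then the map
\[
\HH^i\bigl(B_\bullet,\Omega^{\geq 1}(\log E)\bigr)\to H^i(L,\CC)
\]
has image $F^1H^i(L,\CC)$. It is injective if $i\geq 2$.
\end{lemma}
\begin{proof}
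For $j\geq 1$, the map $H^j(B_\bullet,\cO)\to H^j(E_\bullet,\cO_E)$ is injective by Lemma \ref{lemma: log forms}(1). By Theorem \ref{thm:MHS}, the map $H^j(L,\CC)\to H^j(B_\bullet,\cO)$ is therefore surjective with kernel $F^1$. Now use the long exact sequence of $\Omega^{\geq 1}(\log E)\to\Omega^\bullet(\log E)\to\cO$.
\end{proof}

Finally, a constructible complex $\mathcal{F}$ lies in $\pD^{\geq r}$ if $\mathcal{H}^j(i_S^!\mathcal{F})=0$ for all $j<r-\dim S$ and all strata $S$ of an adapted Whitney stratification. We use the weak Lefschetz theorem in the following form.

\begin{theorem}[{\cite[Lemma 3.3]{Beilinson}, \cite[Section 5.1]{dCM}}]\label{thm:Lefschetz}
Let $T\subseteq\mathbb{P}^N_{\CC}$ be locally closed, and let $\mathcal{F}\in\pD^{\geq r}(T)$ be algebraically constructible. For a general hyperplane $H$, the restriction $\HH^i(T,\mathcal{F})\to\HH^i(T\cap H,\mathcal{F})$ is injective for $i<r$.
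\end{theorem}

\section{Structural Lemmas}\label{sec:structural}

We keep the notation of section \ref{sec:preliminary}. The first lemma makes induction on the dimension possible.

\begin{lemma}\label{lemma: slice}
Suppose that $X$ satisfies $(D_n)$, and let $S$ be a connected stratum, of dimension $s$, of an algebraic Whitney stratification of $X$. Then $S$ has a normal slice which is an affine variety of dimension $d-s$ satisfying $(D_n)$. If $X$ has rational singularities, so does the slice.
\end{lemma}
\begin{proof}
Choose $g:X\to\mathbb{A}^s$ whose restriction to $S$ is dominant, and descend $X$, $S$ and $g$ to a countable subfield $k_0\subset\CC$. Let $c\in\CC^s$ have coordinates that are algebraically independent over $k_0$. Then $g^{-1}(c)$ meets $S$, and $g|_S$ is \'etale at the points of intersection, so $g^{-1}(c)$ is a normal slice. It is also the base change of the generic fibre of the model over $k_0$ along $k_0(t_1,\dots,t_s)\to\CC$, $t\mapsto c$. Hence it satisfies $(D_n)$ by Lemma \ref{lemma: fields}. Rational singularities are preserved by the same operations.
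\end{proof}

For a non-zero linear form $l$ in $z_1,\dots,z_N$, let $Y_l=\Spec\cO_X[\fm/l]$ be the corresponding chart of the blow-up. The zero set $D_l$ of $l$ on $Y_l$ is the exceptional divisor of the chart, and its complement is $X\cap\{l\neq 0\}$. Writing $\psi_l$ for nearby cycles on $Y_l$, we obtain a map
\[
\spe_l:H^i(L,\CC)\to H^i(B\cap\{l\neq 0\},\CC)\to\HH^i(D_l,\psi_l\CC).
\]

\begin{lemma}\label{lemma: detection}
If the constant sheaf $\CC_U$ lies in $\pD^{\geq r}$ and $l$ is general, then $\spe_l$ is injective for $i<r$.
\end{lemma}
\begin{proof}
Let $W=\Spec\cO_X[t,\fm/t]$ be the deformation to the normal cone. The fibre $\{t=0\}$ is the tangent cone $T$, embedded in $\CC^N$ by the functions $z_j/t$, and $W\setminus T=X\times\CC^*$. Let $\Psi$ be the restriction of $\psi_t\CC$ to $T\setminus\{0\}$. This is Verdier's specialization, and pullback along $W\setminus T\to X$ induces an isomorphism \cite{Verdier}
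\[
H^i(L,\CC)\cong\HH^i(T\setminus\{0\},\Psi).
\]
The constant sheaf on $U\times\CC^*$ lies in $\pD^{\geq r+1}$, and $\psi_t[-1]$ is exact for the perverse $t$-structure. Hence $\Psi\in\pD^{\geq r}$.

Put $u=l/t$. The open set $\{u\neq 0\}\subset W$ is the product $Y_l\times\CC^*$, with $u$ as second coordinate and $t=l/u$. Since $u$ has a logarithm near $u=1$, the restriction of $\Psi$ to $T\cap\{u=1\}=D_l$ is $\psi_l\CC$. Under these identifications $\spe_l$ is the restriction to the hyperplane $\{u=1\}$ of $\CC^N$. This hyperplane is general when $l$ is, so Theorem \ref{thm:Lefschetz} applies.
\end{proof}

Let $B^l_\bullet\subseteq B_\bullet$ be the preimage of $Y_l$. The zero set of $l$ on $B^l_\bullet$ is $E^l_\bullet=E_\bullet\cap B^l_\bullet$. A closed logarithmic $i$-form on $B^l_\bullet$ defines a class in $H^i(B\cap\{l\neq 0\},\CC)$, and hence one in $\HH^i(D_l,\psi_l\CC)$.

\begin{lemma}\label{lemma: nearby}
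Let $\theta$ be a closed logarithmic $i$-form on $B^l_\bullet$. Suppose that
\[
\theta=d\rho+l\,\theta'+\frac{dl}{l}\wedge\theta''
\]
for holomorphic forms $\rho,\theta',\theta''$ on $B^l_\bullet$. Then the class of $\theta$ in $\HH^i(D_l,\psi_l\CC)$ is zero.
\end{lemma}
\begin{proof}
By proper base change and descent over $\{l\neq 0\}$, we have $\HH^i(D_l,\psi_l\CC)=\HH^i(E^l_\bullet,\psi_l\CC)$. On $E^l_\bullet$ there are morphisms of complexes of sheaves
\[
\Omega^\bullet(\log E)|_{E}\longrightarrow\mathcal{K}=\Omega^\bullet(\log E)[\log l]\,|_{E}\longrightarrow\psi_l\Omega^\bullet\simeq\psi_l\CC,
\]
where $|_E$ is sheaf-theoretic restriction. So it suffices to show that $\theta$ vanishes in $\HH^i(E^l_\bullet,\mathcal{K})$.

Let $\mathcal{Q}$ be the quotient of $\Omega^\bullet(\log E)\otimes\cO_E$ by the multiples of $dl/l$. Setting $\log l=0$ defines a morphism $\mathcal{K}\to\mathcal{Q}$, compatible with the simplicial structure. It is a quasi-isomorphism, by the following computation from \cite{Steenbrink}. Locally $l=y_1^{a_1}\cdots y_e^{a_e}$ and $E=\{y_1\cdots y_e=0\}$, with all $a_j>0$. Let $\Lambda$ be the exterior algebra on $dy_1/y_1,\dots,dy_e/y_e$. Filtering by powers of $\log l$ shows that the stalk of $\mathcal{K}$ is quasi-isomorphic to $\Lambda[\log l]$, whose cohomology is $\Lambda/(dl/l)$. In $\mathcal{Q}$, the Poincar\'e lemma removes the coordinates other than $y_1,\dots,y_e$. A monomial $y^m$ then contributes $\Lambda/(dl/l)$ with differential $(\sum m_j\,dy_j/y_j)\wedge-$. This is acyclic unless $m$ is proportional to $a$, and the only such monomial that is non-zero on $E$ is $1$.

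In $\mathcal{Q}$ we have $\theta=d\rho$, so the class of $\theta$ vanishes.
\end{proof}

The next lemma uses $(D_n)$ to represent cohomology classes by K\"ahler forms with a controlled pole.

\begin{lemma}\label{lemma: poles}
Suppose that $X$ satisfies $(D_n)$. Let $1\leq i\leq n$, let $p\in\{0,1\}$, and put $s=i+1-p$. For every $\alpha\in F^pH^i(L,\CC)$ there is a holomorphic $i$-form $\eta$ on the ball in $\CC^N$ such that
\begin{enumerate}
\item $l\,d\eta-s\,dl\wedge\eta$ pulls back to zero on $B_\bullet$;
\item the closed form $\eta/l^s$ on $B_\bullet\cap\{l\neq 0\}$ represents the restriction of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a complex $P^\bullet$ on $B_\bullet$, in degrees $q\geq p$, by
\[
P^q=\Omega^q(\log E)(-E),\qquad\partial\omega=l\,d\omega-(q+1-p)\,dl\wedge\omega.
\]
Since $l$ vanishes on $E$, multiplication by $l^{q+1-p}$ in degree $q$ is a morphism of complexes $\Omega^{\geq p}(\log E)\to P^\bullet$. Over $\{l\neq 0\}$ it is an isomorphism.

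The class $\alpha$ lifts to $\HH^i(B_\bullet,\Omega^{\geq p}(\log E))$. This is trivial for $p=0$, and is Lemma \ref{lemma: F1} for $p=1$. Consider the image of a lift in $\HH^i(B_\bullet,P^\bullet)$. By Lemma \ref{lemma: log forms}(1), $H^{i-q}(B_\bullet,P^q)=0$ for $p\leq q<i$. Hence this image comes from
\[
\HH^i(B_\bullet,P^{\geq i})=\ker\bigl(\partial:H^0(B_\bullet,P^i)\to H^0(B_\bullet,P^{i+1})\bigr).
\]
By Lemma \ref{lemma: log forms}(2) and Theorem B, the resulting section of $P^i$ is the pullback of a holomorphic form $\eta$ on the ball. The equation $\partial\eta=0$ is (1), and dividing by the powers of $l$ gives (2).
\end{proof}

\section{$K_n$-regularity and the cohomology of links}\label{sec:links}

We first show that the pole in Lemma \ref{lemma: poles} is too small for the class to survive in the nearby cycles.

\begin{lemma}\label{lemma: vanishing}
Suppose that $X$ satisfies $(D_n)$, and let $l$ be a non-zero linear form. If $1\leq i\leq n$, then $\spe_l$ vanishes on $F^1H^i(L,\CC)$. If $1\leq i\leq n-2$, then $\spe_l$ vanishes on $H^i(L,\CC)$.
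\end{lemma}
\begin{proof}
We may assume that $l=z_1$. The functions $w_j=z_j/l$, for $j\geq 2$, are regular on $Y_l$, and
\[
dz_1=l\,\frac{dl}{l},\qquad dz_j=l\Bigl(dw_j+w_j\frac{dl}{l}\Bigr).
\]
Expand a holomorphic $i$-form on the ball as $\eta=\eta_0+\eta_1+\cdots$, where the coefficients of $\eta_e$ are homogeneous of degree $e$. Let $\sigma_e$ be the restriction of $\eta_e$ to the hyperplane $\{l=1\}$, regarded as a polynomial form in $w_2,\dots,w_N$. If the terms before $\eta_e$ vanish, the formulas above give
\begin{equation}\label{eq: expansion}
\frac{\eta}{l^{i+e}}=\sigma_e+l\,\theta'+\frac{dl}{l}\wedge\theta'',
\end{equation}
with $\theta'$ and $\theta''$ holomorphic in $(l,w)$. All of these forms pull back to $B^l_\bullet$. Since $i\geq 1$, a closed polynomial $i$-form on $\CC^{N-1}$ is exact. By Lemma \ref{lemma: nearby}, it is therefore enough to represent a given class $\alpha$, over $\{l\neq 0\}$, by a form \eqref{eq: expansion} with $d\sigma_e=0$ on $\CC^{N-1}$.

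\textbf{Case (a): $\alpha\in F^1$ and $i\leq n$.}

By Lemma \ref{lemma: poles}, $\alpha$ is represented by $\eta/l^i$. This is \eqref{eq: expansion} with $e=0$, and $\sigma_0$ is closed because its coefficients are constant.

\textbf{Case (b): $\alpha$ is arbitrary and $i\leq n-2$.}

By Lemma \ref{lemma: poles}, $\alpha$ is represented by $\eta/l^{i+1}$, where
\[
\tau=l\,d\eta-(i+1)\,dl\wedge\eta
\]
pulls back to zero on $B_\bullet$. As $i+1<n$, Lemma \ref{lemma: log forms}(2) shows that $\tau$ is zero in $\Omega^{i+1}_B$. So near the origin $\tau=\sum_a(f_a\beta_a+df_a\wedge\gamma_a)$, with $f_a$ in the ideal of $B$. Each $f_a$ vanishes to order at least two. Hence both $\tau$ and $d\tau=(i+2)\,dl\wedge d\eta$ vanish at the origin, which means that
\[
dl\wedge\eta_0=0\quad\text{and}\quad dl\wedge d\eta_1=0\qquad\text{on }\CC^N.
\]
By the first equation $\eta_0=dl\wedge\zeta$ for a constant form $\zeta$, so $\eta_0/l^{i+1}=d\bigl(-\zeta/(i\,l^i)\bigr)$ is exact. Thus $\alpha$ is also represented by $(\eta-\eta_0)/l^{i+1}$, which is of the form \eqref{eq: expansion} with $e=1$. The second equation gives $d\sigma_1=0$.
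\end{proof}

\begin{theorem}\label{thm:links}
Let $X$ be a complex affine variety of dimension $d$ satisfying $(D_n)$, for example a $K_n$-regular one. Let $L$ be the link of a closed point $x$, and let $0<i<d$.
\begin{enumerate}
\item If $i\leq n$, then $H^i(L,\QQ)$ is pure of weight zero.
\item If $i\leq n-2$, then $H^i(L,\QQ)=0$.
\item If $i\leq n$ and $X$ has rational singularities, then $H^i(L,\QQ)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $d$; for $d\leq 1$ there is nothing to prove. If $x$ is a smooth point then $L=S^{2d-1}$, so assume that $x$ is singular. Choose an algebraic Whitney stratification, with connected strata, in which $\{x\}$ is a stratum and the singular locus is a union of strata. For $B$ small, every stratum $S$ meeting $U$ has dimension $s\geq 1$. If $s<d$, let $L_S$ be the link of $S$, computed in the slice of Lemma \ref{lemma: slice}. It is non-empty and connected, because the slice is normal. The stalks of $\mathcal{H}^j(i_S^!\CC)$ are the reduced cohomology groups $\widetilde{H}^{j-1}(L_S,\CC)$.

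\begin{claim}\label{claim: perverse}
The sheaf $\CC_U$ lies in $\pD^{\geq r}$ for $r=\min(n+1,d)$.
\end{claim}
\begin{proof}
The condition holds on open strata because $r\leq d$. For the other strata, the induction hypothesis (2) gives $\widetilde{H}^j(L_S,\CC)=0$ for $j\leq\min(n-2,d-s-1)$. So $\mathcal{H}^j(i_S^!\CC)=0$ for $j<\min(n,d-s+1)$. Since $s\geq 1$, this bound is at least $r-s$.
\end{proof}

By Claim \ref{claim: perverse} and Lemma \ref{lemma: detection}, the map $\spe_l$ is injective for general $l$ when $i\leq n$ and $i<d$. Lemma \ref{lemma: vanishing} now shows that $F^1H^i(L,\CC)=0$ in this range, and that $H^i(L,\CC)=0$ if also $i\leq n-2$. This proves (1) and (2).

For (3), recall that strata in the singular locus have $d-s\geq n$. For these strata the induction hypothesis (3) gives $\widetilde{H}^j(L_S,\CC)=0$ for $j\leq n-1$, so $\mathcal{H}^j(i_S^!\CC)=0$ for $j\leq n$. It follows that restriction to the smooth locus,
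\[
H^i(U,\CC)\to H^i(U_{\mathrm{reg}},\CC),
\]
is injective for $i\leq n$. We show that it is zero.

Choose the resolution $f:X_0\to X$ in our hypercover to be an isomorphism over the smooth locus. By (1) and Theorem \ref{thm:MHS}, the map $H^i(E_\bullet,\CC)\to H^i(L,\CC)$ is surjective. By strictness, any $\alpha\in H^i(L,\CC)$ lifts to a class of weight zero. Let $\beta\in W_0H^i(E_0,\CC)$ be the restriction of this lift to $E_0$. The map
\[
H^i(E_0,\CC)=(R^if_*\CC)_x\to H^i(E_0,\cO_{E_0})
\]
has kernel $F^1$, so it is injective on $W_0$. It also factors through $(R^if_*\cO_{X_0})_x=0$. Hence $\beta=0$. After shrinking $B$, the class $\alpha$ therefore vanishes on $f^{-1}(U)$, and so on $U_{\mathrm{reg}}$.
\end{proof}

\section{$K_2$-regularity and divisors}\label{sec:divisors}

We now apply Theorem \ref{thm:links} to line bundles on the punctured neighbourhood $U$. Surfaces lie outside the range in which that theorem controls $H^2(L)$, so we treat them separately. We then reduce the general statement to these two local cases.

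\begin{lemma}\label{lemma: flat}
Suppose that $X$ is complex, satisfies $(D_2)$, and has dimension $d\geq 3$. Let $M$ be a reflexive sheaf of rank one on $X$ that is invertible away from $x$. Then the class of $M|_U$ lies in the image of $H^1(U,\CC^*)\to\Pic(U)$. In particular, $c_1(M|_U)\in H^2(U,\ZZ)$ is torsion.
\end{lemma}
\begin{proof}
There is a modification of $X$, an isomorphism away from $x$, on which the pullback of $M$ is invertible modulo torsion. Choose $\pi$ to factor through it. We obtain a class in $H^1(B_\bullet,\cO^*)$ extending the pullback of $M|_U$. Applying $d\log$ gives a class
\[
c\in\HH^2\bigl(B_\bullet,\Omega^{\geq 1}(\log E)\bigr).
\]
By Lemma \ref{lemma: F1} this group is $F^1H^2(L,\CC)$, which is zero by Theorem \ref{thm:links}(1). So $c=0$.

On $U_\bullet=\pi^{-1}(U)$, the map $d\log$ is a quasi-isomorphism $\cO^*/\CC^*\to\Omega^{\geq 1}[1]$. Hence the pullback of $M|_U$ comes from $H^1(U_\bullet,\CC^*)=H^1(U,\CC^*)$. Finally, normality gives $\pi_*\cO^*_{U_\bullet}=\cO^*_U$, so the map $\Pic(U)\to H^1(U_\bullet,\cO^*)$ is injective.
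\end{proof}

\begin{lemma}\label{lemma: surface}
A complex affine surface $X$ satisfying $(D_2)$ is $\QQ$-factorial.
\end{lemma}
\begin{proof}
We may assume that $x$ is the only singular point. Let $\widetilde{X}\to X$ be a log resolution with reduced exceptional divisor $E$ over $x$, such that $\fm\cO_{\widetilde{X}}=\cO(-Z)$ is invertible. Note that $Z\geq E$. As in Lemma \ref{lemma: log forms}, we have $H^1(\widetilde{X},\cO(-E))=0$, and every section of $\omega=\Omega^2_{\widetilde{X}}=\Omega^2(\log E)(-E)$ is the pullback of a K\"ahler form. Such a pullback is a section of $\omega(E-2Z)$, since $dz$ is a section of $\Omega^1(\log E)(-Z)$ for every $z\in\fm$.

If $\theta\in H^0(\omega(E))$, then $\fm\theta\subseteq H^0(\omega)\subseteq H^0(\omega(E-2Z))$. As $\fm$ generates $\cO(-Z)$, it follows that $\theta\in H^0(\omega(E-Z))\subseteq H^0(\omega)$. By Grauert--Riemenschneider vanishing $H^1(\omega)=0$, so $H^0(\omega_E)=0$, and dually $H^1(\cO_E)=0$. Thus $H^1(\cO_{\widetilde{X}})=0$. The singularity is rational, so its local class group is finite \cite[Section 17]{Lipman}.
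\end{proof}

\begin{theorem}\label{thm:divisors}
Let $X$ be an affine variety over $k$ satisfying $(D_2)$, for example a $K_2$-regular one.
\begin{enumerate}
\item Every small modification of $X$ is an isomorphism.
\item If $X$ also satisfies $S_3$ or $(D_3)$, then $X$ is $\QQ$-factorial.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), let $f:V\to X$ be a small modification, and let $Z\subset X$ be the closed set over which $f$ is not an isomorphism. In (2), let $M$ be a reflexive sheaf of rank one, and let $Z$ be the closed set of points at which no reflexive power $M^{[m]}$, $m>0$, is invertible. Replacing $M$ by such a power, we may assume that it is invertible outside $Z$. In both cases we suppose that $Z\neq\emptyset$ and derive a contradiction.

Let $\xi$ be a generic point of $Z$. Choose functions $t_1,\dots,t_s$ on $X$ giving a transcendence basis of $k(\xi)$ over $k$, and pass to the generic fibre of $t:X\to\mathbb{A}^s$. Then $\xi$ becomes a closed point, and after shrinking $X$ we have $Z=\{\xi\}$. Now descend all the data to a finitely generated field, embed that field in $\CC$, and shrink $X$ again. By Lemma \ref{lemma: fields} and flat base change, these steps preserve the hypotheses and the description of $Z$. So we may assume that $k=\CC$ and $Z=\{x\}$.

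\textbf{Proof of (1).}

By Zariski's main theorem $f^{-1}(x)$ contains a curve. As $f$ is small, $d\geq 3$. Let $A$ be an $f$-ample line bundle. Lemma \ref{lemma: flat}, applied to the reflexive hull of $f_*A$, shows that $c_1(A)$ vanishes in $H^2(U,\QQ)$.

Take a projective resolution $g:\widetilde{V}\to V$ on which the preimage of $x$ is a divisor, with components $G_a$, and let $\widetilde{B}\subseteq\widetilde{V}$ be the preimage of $B$. The classes of the $G_a$ span the kernel of
\[
H^2(\widetilde{B},\QQ)\to H^2\bigl(\widetilde{B}\setminus\textstyle\bigcup_a G_a,\QQ\bigr).
\]
So $c_1(g^*A)=[G]$ on $\widetilde{B}$, for some rational combination $G$ of the $G_a$. The divisor $G$ is $g$-exceptional, because $f$ is small. It has degree zero on every curve contracted by $g$, since such a curve either lies over $x$ or misses $G$. By the negativity lemma \cite[Lemma 3.39]{KM}, $G=0$. Then $A$ has degree zero on the curves in $f^{-1}(x)$, which contradicts ampleness.

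\textbf{Proof of (2).}

By normality and Lemma \ref{lemma: surface} we have $d\geq 3$, so Lemma \ref{lemma: flat} applies to $M$. If $X$ satisfies $(D_3)$, then $H^1(L,\QQ)=0$ by Theorem \ref{thm:links}(2), and so $H^1(U,\CC^*)$ is finite. If $X$ satisfies $S_3$, then $H^1(U,\cO)=H^1(B,\cO)=0$ by Scheja's extension theorem \cite{Scheja}, and so $c_1:\Pic(U)\to H^2(U,\ZZ)$ is injective.

In either case some $M^{[m]}$ is analytically trivial on $U$. A reflexive sheaf on the normal space $B$ is determined by its restriction to $U$, so $M^{[m]}$ is analytically free at $x$. By faithful flatness it is free at $x$, which contradicts $x\in Z$.
\end{proof}

\begin{remark}
The extra hypothesis in Theorem \ref{thm:divisors}(2) serves only to exclude flat line bundles of infinite order, which would come from weight zero classes in $H^1(L,\QQ)$. We do not know whether $K_2$-regularity alone excludes such classes. The method also says nothing about a singularity whose link is a rational homology sphere. In particular, it does not replace the arguments for simplicial cones in \cite{HHW} or for finite quotients in \cite{SS}.
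\end{remark}

\end{document}
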